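# Confidence Sets under Weak Identification: Closed Forms and Their Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the linear instrumental variables (IV) model with heteroskedastic, autocorrelated, or clustered errors can be converted exactly into a homoskedastic model, with no first-order loss when the instruments are strong. For any number of endogenous regressors, this gives a confidence set defined by one quadratic inequality. The set has exact coverage at every instrument strength and is asymptotically the efficient Wald ellipsoid. Valid and efficient sets for individual coefficients follow in closed form. The conversion uses simulated noise. In over-identified models, we prove that a function of the data alone has exactly the same distribution.

We also determine what this simple shape costs. An index $\kappa(\Sigma)$ measures how far the covariance matrix is from a Kronecker product. For every $\Sigma$, every valid confidence set of simple shape needs, in the worst case over alternatives, an effective sample size larger by a factor of order $\kappa(\Sigma)$. Our set attains this order.

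## 1 Introduction

Weak instruments force valid confidence sets to be unbounded with positive probability (Gleser and Hwang, 1987; Dufour, 1997). They need not make those sets complicated. Under homoskedasticity, one quadratic inequality suffices. Under heteroskedastic, autocorrelated, or clustered (HAC) errors, the standard robust sets can break into many pieces. This paper asks whether the simple shape can be recovered, and at what price.

We work with the model
$$y_1=Y_2\beta+X\gamma_1+u,\qquad Y_2=Z\pi+X\gamma_2+V_2,$$
which has $p$ endogenous regressors $Y_2$, $k\ge p$ instruments $Z$, and controls $X$.

The homoskedastic theory is well developed. The Anderson–Rubin (AR) set is a quadric with explicit projections (Fieller, 1954; Anderson and Rubin, 1949; Dufour and Taamouti, 2005). For $p=1$, the conditional likelihood ratio (CLR) set of Moreira (2003) is an interval, two rays, or the whole line (Mikusheva, 2010). For subvectors, Guggenberger, Kleibergen, Mavroeidis, and Chen (2012) show that the degrees of freedom can be reduced. All of this rests on the Kronecker structure of the reduced-form covariance.

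Valid tests exist without that structure (Stock and Wright, 2000; Kleibergen, 2005; Andrews and Mikusheva, 2016; Moreira and Moreira, 2019), but inverting them is difficult. Moreira and Schlemper (2026) document the failures of grid search and replace it with root finding and polynomial approximation. For several parameters, they propose cylindrical algebraic decomposition. The efficient subvector procedures of D. Andrews (2017) and I. Andrews (2018) search over the nuisance coefficients. The test of Guggenberger, Kleibergen, and Mavroeidis (2024) has a closed form only when the covariance is approximately Kronecker, and it is not efficient under strong identification.

We obtain three results for arbitrary positive definite covariance matrices.

1. The HAC model can be transformed exactly into a homoskedastic model. When $k>p$, the transformation can be nonrandomized (Theorem 1).
2. The transformed model gives a quadric confidence set that is exactly similar and efficient under strong identification. Up to an arbitrarily small error, its power is at least that of the HAC AR test with $n/\kappa(\Sigma)$ observations (Theorem 2).
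3. No valid set of simple shape can avoid a loss of order $\kappa(\Sigma)$ (Theorem 3).

Moreira, Ridder, and Sharifvaghefi (2026) show that the AR and CLR tests detect every well-separated alternative, whatever the covariance. Our third result shows that any confidence set with this property must sometimes have a complicated shape.

Several ingredients come from earlier work. Choosing instruments on one part of the sample is due to Angrist and Krueger (1995) and Dufour and Jasiak (2001), and Ding and Yap (2026) use a vanishing first step for a different IV problem. We split information by adding noise, as in Rasines and Young (2023) and Leiner et al. (2025), and reduce the noise gradually, as in Ligett et al. (2017). Passing between normal experiments by adding noise is classical (Hansen and Torgersen, 1974). Dvoretzky, Wald, and Wolfowitz (1951) eliminate randomization for finitely many distributions. To handle a continuum, we combine the differential operators of Wijsman (1958) with an iteration modeled on convex integration (De Lellis and Székelyhidi, 2009). The lower bound uses a contact-point argument in the style of John (1948) and a lemma of Bang (1951).

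Section 2 gives an example. Section 3 constructs the confidence set and states the main results, which Section 4 proves. Section 5 treats subvectors and estimated covariance matrices. Section 6 concludes. Two longer proofs are in the appendix.

## 2 Current Practice: An Example

Let $Z_\perp$ be the residual from regressing $Z$ on $X$, and set $R=(Z_\perp'Z_\perp)^{-1/2}Z_\perp'[y_1,Y_2]$. Until Section 5.2 we use the standard Gaussian model
$$\operatorname{vec}R\sim N(\operatorname{vec}M,\Sigma),\qquad M=\mu[\beta,I_p],\qquad \mu\in\mathbb R^{k\times p},$$
with $\Sigma$ known and positive definite. Write $b(\beta_0)=(1,-\beta_0')'$ and
$$Q(b)=(b'\otimes I_k)\Sigma(b\otimes I_k),\qquad d^2(M,b)=b'M'Q(b)^{-1}Mb .$$
Here $d(M,b)$ is the Mahalanobis distance from $M$ to $\{M^*:M^*b=0\}$, and $d^2$ is proportional to the sample size. The HAC AR statistic is $d^2(R,b(\beta_0))$. A set is *valid* if its coverage is at least $1-\alpha$ for all $(\beta,\mu)$.

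Take $p=1$ and $k=2$. Let $R$ have independent entries, with variances $(999,1)$ in the first row and $(1,999)$ in the second. For $\beta=1$ and $\mu=(10,10)'$,
$$d^2(M,b(\beta_0))=100(1-\beta_0)^2\left[\frac1{999+\beta_0^2}+\frac1{1+999\beta_0^2}\right].$$

| $\beta_0$ | $-1$ | $0$ | $1$ | $\pm\infty$ |
|---|---|---|---|---|
| $d^2$ | 0.8 | 100.1 | 0 | 100.1 |

The AR set typically contains $1$ and $-1$ and excludes both zero and the tails, so it has two bounded components.

Changing the test does not remove the difficulty. By the Neyman–Pearson lemma, every valid 95% set contains $-1$ with probability at least $0.77$. It therefore contains both $\pm1$ with probability at least $0.72$. If the set is an interval or the complement of one, it then contains zero or both tails. These values are ten standard deviations from the truth.

## 3 Valid Confidence Regions: Derivation

We write $\sigma_j(\cdot)$ for the $j$th largest singular value, $\|\cdot\|$ for the operator norm, and $c_\alpha(j)$ for the $1-\alpha$ quantile of $\chi^2_j$.

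### 3.1 The Kronecker Ratio

A pair of positive definite matrices $(\Omega_0,\Phi_0)$ is an *envelope with ratio $\kappa$* if
$$\Sigma\preceq\Omega_0\otimes\Phi_0\qquad\text{and}\qquad (b'\Omega_0b)\,\Phi_0\preceq\kappa\,Q(b)\ \text{ for all }b .$$
The *Kronecker ratio* $\kappa(\Sigma)$ is the smallest such $\kappa$. It is attained, by compactness after normalizing $\operatorname{tr}\Omega_0=1$. It equals one exactly when $\Sigma$ is a Kronecker product, and it is at most the condition number of $\Sigma$. Nonsingular linear transformations of the rows or columns of $R$ leave it unchanged.

Fix any envelope, optimal or not. Replace $R$ by $\Phi_0^{-1/2}R\Omega_0^{-1/2}$, $\mu$ by $\Phi_0^{-1/2}\mu$, and $b(\beta_0)$ by $\Omega_0^{1/2}b(\beta_0)$. This standardization preserves $d$ and the identity $Mb(\beta_0)=\mu(\beta-\beta_0)$. It gives
$$\Sigma\preceq I,\qquad \kappa^{-1}I_k\preceq Q(b)\preceq I_k\quad\text{for }|b|=1. \tag{1}$$

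### 3.2 The Homoskedastic Reduction

We spend a small amount of information on a pilot and use it to choose a Kronecker product that dominates $\Sigma$. We then add the missing noise. Fix $t_0\in(0,1/8]$ and let $\mathcal T=\{t_0,t_0/2,t_0/4,\dots\}$.

1. Independently of $R$ and of each other, draw $H$ uniform on $[1,2]$ and a $k\times(p+1)$ Brownian motion $E_t$ with $\operatorname{Var}(\operatorname{vec}E_t)=t\Sigma$. The pilots are $R_t=tR+E_t$ for $t\in\mathcal T$.

2. The pilot *succeeds* at $t$ if exactly $p$ singular values of $R_t$ exceed $H$. Since $R_t\to0$ as $t\to0$, this happens for finitely many $t$. If it never happens, set $\tau=t_0$, $\Omega=(1+2t_0)I_{p+1}$, and $\Phi=\Pi=I_k$.

3. Otherwise, let $\tau$ be the smallest successful $t$, and let $\delta=\tau^{1/3}$. Let $\hat U$ contain the first $p$ left singular vectors of $R_\tau$. Let $\hat b$ be a unit vector orthogonal to its first $p$ right singular vectors. Set
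$$\Phi=Q(\hat b),\qquad \Omega=(1+2\tau)\big[(1+\delta)\,\hat b\hat b'+(1+\delta^{-1})\,\kappa\,(I-\hat b\hat b')\big].$$
Let $\Pi$ be the orthogonal projector onto the column space of $\Phi^{-1/2}\hat U$.

4. Draw fresh noise $F$ with $\operatorname{vec}F\sim N(0,\Omega\otimes\Phi-(1+\tau)\Sigma)$, and set $\tilde R=R-E_\tau+F$.

Let $\mathcal P$ collect $H$, $\tau$, $R_\tau$, and the indicator of success. It determines $\Omega$, $\Phi$, $\Pi$, and $\ell=\operatorname{rank}\Pi\in\{p,k\}$.

**Theorem 1.**

(a) *The variance in Step 4 is positive definite. For every $(\beta,\mu)$, conditionally on $\mathcal P$,*
$$\operatorname{vec}\tilde R\sim N(\operatorname{vec}M,\ \Omega\otimes\Phi).$$

(b) *If $k>p$, there is a Borel function of $R$ alone that has the same distribution as $(\mathcal P,\tilde R)$ under every $(\beta,\mu)$.*

Every homoskedastic known-variance procedure can thus be applied to $\tilde R$ with its usual size. We call the two constructions the *simulated* and *nonrandomized* versions. The second is an existence result, obtained as a limit of increasingly oscillatory maps. The simulated version is the one to compute.

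### 3.3 The Quadric Confidence Region

With $b_0=b(\beta_0)$, define
$$A(\beta_0)=\frac{|\Pi\Phi^{-1/2}\tilde Rb_0|^2}{b_0'\Omega b_0},\qquad CS=\{\beta_0:A(\beta_0)\le c_\alpha(\ell)\}.$$
Equivalently,
$$CS=\Big\{\beta_0:\ b_0'\big[\tilde R'\Phi^{-1/2}\Pi\Phi^{-1/2}\tilde R-c_\alpha(\ell)\,\Omega\big]b_0\le0\Big\}. \tag{2}$$
For $p=1$, the endpoints come from the quadratic formula.

As a benchmark for efficiency, let $b=b(\beta)$ and
$$\mathcal I=\mu'Q(b)^{-1}\mu,\qquad \zeta=\mathcal I^{-1/2}\mu'Q(b)^{-1}Rb\sim N(0,I_p).$$
The efficient GMM estimator has first-order expansion $\beta+\mathcal I^{-1/2}\zeta$. Its Wald ellipsoid of radius $r$ is, to first order,
$$W(r)=\{\beta_0:|\mathcal I^{1/2}(\beta_0-\beta)-\zeta|\le r\}.$$

**Theorem 2.** *The following hold for both versions.*

(a) *$P(\beta\in CS)=1-\alpha$ for every $(\beta,\mu)$.*

(b) *Let $\varepsilon>0$. If $t_0$ is below a bound depending only on $(\varepsilon,k,p,\kappa,\alpha)$, then for all $\beta$, $\mu$, and $\beta_0$,*
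$$P(\beta_0\notin CS)\ \ge\ P\big\{\chi^2_k\big(d^2(M,b_0)/\kappa\big)>c_\alpha(k)\big\}-\varepsilon ,$$
*where $\chi^2_k(\lambda)$ has noncentrality $\lambda$.*

(c) *Fix $\beta$, $\Sigma$, and $t_0$, and let $\sigma_p(\mu)\to\infty$. For every $\varepsilon>0$, with probability tending to one,*
$$W\big(\sqrt{c_\alpha(p)}-\varepsilon\big)\subset CS\subset W\big(\sqrt{c_\alpha(p)}+\varepsilon\big).$$

Part (c) concerns the whole set, so there are no distant spurious components. It also shows that the simulated noise has no first-order effect under strong identification.

For $p=1$, one may apply the homoskedastic CLR test to $\tilde R$ when the pilot fails. Parts (a) and (c) continue to hold. By Mikusheva (2010), the resulting set is almost surely an interval, two rays, or the whole line, and it is nonempty.

### 3.4 The Cost of a Simple Shape

Call a subset of $\mathbb R^p$ *simple* if it meets every line in an interval or the complement of an interval. Quadric regions such as (2), convex sets, and the three homoskedastic CLR shapes are all simple.

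The *resolution* of a confidence set is the infimum of the numbers $D$ with the following property. For every $(\beta,\mu)$, with probability at least $0.9$, the set contains no $\beta_0$ with $d^2(M,b(\beta_0))>D$. Doubling the resolution doubles the sample size needed for this guarantee.

**Theorem 3.** *Let $\alpha\le1/(4p)$. Let $z_\alpha$ be the $1-\alpha$ standard normal quantile, and let $C=\sqrt{c_\alpha(k)}+\sqrt{c_{0.05}(k(p+1))}$. For every $\Sigma$:*

(a) *Every valid simple confidence set, randomized or not, has resolution at least $(p+1)^{-8}z_\alpha^2\,\kappa(\Sigma)$.*

(b) *With an optimal envelope and small enough $t_0$, $CS$ has resolution at most $2C^2\kappa(\Sigma)$.*

(c) *The HAC AR set has resolution at most $C^2$.*

The cost of a simple shape is therefore of exact order $\kappa(\Sigma)$, with constants that do not depend on $\Sigma$. Since $C/z_\alpha\to1$ as $\alpha\to0$, the limiting constants do not depend on $k$ either. Part (a) assumes neither similarity nor efficiency, so these two properties add nothing to the order of the cost.

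## 4 Derivation of Theoretical Results

### 4.1 The Exact Reduction

*Proof of Theorem 1(a).* We first show that $\Omega\otimes\Phi\succeq(1+2\tau)\Sigma$. If the pilot fails, this follows from (1). Otherwise, write $x=x_1+x_2$ with $x_1=(\hat b\hat b'\otimes I)x$. Then
$$x'\Sigma x\le(1+\delta)\,x_1'\Sigma x_1+(1+\delta^{-1})\,x_2'\Sigma x_2 .$$
We have $x_1'\Sigma x_1=x'(\hat b\hat b'\otimes\Phi)x$. By (1),
$$x_2'\Sigma x_2\le|x_2|^2\le\kappa\,x'\big((I-\hat b\hat b')\otimes\Phi\big)x.$$
This proves the claim, so the variance in Step 4 is at least $\tau\Sigma$.

For fixed $s\le t$, the covariance of $\operatorname{vec}(R-E_t)$ and $\operatorname{vec}R_s$ is $s\Sigma-s\Sigma=0$. Hence $R-E_t$ is independent of $(H,(R_s)_{s\le t})$. These variables determine the event $\{\tau=t\}$ and the value of $\mathcal P$ on it. Given $\mathcal P$, the matrix $R-E_\tau$ is therefore normal with mean $M$ and variance $(1+\tau)\Sigma$. Adding $F$ gives the result. ∎

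Part (b) follows from a general fact, proved in Appendix A.

**Proposition 1.** *Let $P_\theta(dx)=c(\theta)e^{\theta'x}h(x)\,dx$, $\theta\in\Theta$, be probability measures on an open set $\mathcal X\subset\mathbb R^m$, with $h$ positive and continuous. Suppose that a nonzero real polynomial vanishes on $\Theta$. Let $f(x,y)\lambda(dy)$ be a Markov kernel into a standard Borel space, with $\lambda$ $\sigma$-finite and $f$ continuous in $x$ for every $y$. Then there is a Borel map $\Psi$ such that*
$$P_\theta(\Psi\in B)=\int\!\!\int_Bf(x,y)\,\lambda(dy)\,P_\theta(dx)\quad\text{for all }\theta\in\Theta\text{ and all Borel }B.$$

*Proof of Theorem 1(b).* The law of $x=\operatorname{vec}R$ is an exponential family with $\theta=\Sigma^{-1}\operatorname{vec}M$. When $k>p$, a $(p+1)\times(p+1)$ minor of $M$ is a nonzero polynomial in $\theta$ that vanishes on the model.

Take $y=(H,(R_t)_{t\in\mathcal T},\tilde R)$. Given $x$, the pilot path has density
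$$\exp\big(x'\Sigma^{-1}\operatorname{vec}R_{t_0}-t_0\,x'\Sigma^{-1}x/2\big)$$
with respect to the law of $(E_t)_{t\in\mathcal T}$. Given $x$, $H$, and the path, $\operatorname{vec}\tilde R$ is normal with mean $(1+\tau)x-\operatorname{vec}R_\tau$ and a nonsingular variance that does not depend on $x$. The joint density is continuous in $x$, so Proposition 1 applies.

We apply it separately on each cell of a partition of the sample space into open cubes, up to a null set. We choose the cubes so that their diameters tend to zero at infinity. The resulting map also preserves the joint law of $(\mathcal P,\tilde R)$ and the center $\bar R$ of the cube containing $R$. ∎

### 4.2 Coverage, Power, and Efficiency

Theorem 1(a) gives $A(\beta)\sim\chi^2_\ell$ conditionally on $\mathcal P$, which proves Theorem 2(a). The other parts require the pilot to be accurate when it succeeds.

Put $N_t=R_t-tM$. For $s\in\mathcal T$, let $G_s$ be the event that $\|N_t\|\le t^{1/3}$ for all $t\in\mathcal T$ with $t\le s$. Since $E\|N_t\|^2\le2k(p+1)t$, Markov's inequality and a geometric sum give
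$$P(G_s^c)\le10\,k(p+1)\,s^{1/3}. \tag{3}$$

**Lemma 1.** *Suppose that the pilot succeeds and $\|N_\tau\|\le\delta$. Then $\sigma_p(M)\ge1/(2\tau)$. For every unit vector $b$ and every $v$ in the column space of $M$,*
$$|(I-\hat b\hat b')b|\le\tau|Mb|+\delta,\qquad |(I-\hat U\hat U')v|\le4\delta|v|.$$

*Proof.* We have $\tau\sigma_p(M)\ge H-\delta\ge1/2$. Since $\sigma_p(R_\tau)>1$,
$$|(I-\hat b\hat b')b|\le|R_\tau b|\le\tau|Mb|+\delta.$$
Next, write $v=Mx$ with $|x|\le2\tau|v|$. Because $M$ has rank $p$, we have $\|(I-\hat U\hat U')R_\tau\|\le\delta$. Hence
$$\tau|(I-\hat U\hat U')v|=|(I-\hat U\hat U')(R_\tau-N_\tau)x|\le2\delta|x|\le4\delta\tau|v|.\qquad ∎$$

*Proof of Theorem 2(b).* Rescale $b_0$ to unit length and let $m=|Mb_0|$. By (1), $m\ge d(M,b_0)/\sqrt\kappa$. Given $\mathcal P$, the statistic $A(\beta_0)$ is $\chi^2_\ell$ with noncentrality
$$\lambda(b_0)=|\Pi\Phi^{-1/2}Mb_0|^2/(b_0'\Omega b_0).$$

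Suppose that $G_{t_0}$ occurs and the pilot succeeds. By (1) and Lemma 1,
$$|\Phi^{-1/2}Mb_0|\ge m,\qquad |(I-\Pi)\Phi^{-1/2}Mb_0|\le4\delta\sqrt\kappa\,m,$$
$$b_0'\Omega b_0\le(1+2\tau)\big[1+\delta+2\kappa\delta(1+\delta^2m)^2\big].$$
Let $\delta_0=t_0^{1/3}$, and take $t_0$ small enough that $16\kappa\delta_0^2<1$. Then
$$\lambda(b_0)\ge L(m):=\frac{(1-16\kappa\delta_0^2)\,m^2}{(1+2t_0)\big[1+\delta_0+2\kappa\delta_0(1+\delta_0^2m)^2\big]}. \tag{4}$$
If the pilot fails, $\lambda(b_0)=m^2/(1+2t_0)$, so (4) again holds. The function $L$ is increasing, and $L(m)\to m^2$ as $t_0\to0$.

Let $g(\lambda)=P\{\chi^2_k(\lambda)>c_\alpha(k)\}$. At a given noncentrality, the power of a level-$\alpha$ chi-square test decreases with the degrees of freedom (Das Gupta and Perlman, 1974). Thus
$$P(\beta_0\notin CS)\ge g\big(L(d/\sqrt\kappa)\big)-P(G_{t_0}^c).$$
The increasing functions $g(L(m))$ converge pointwise to $g(m^2)$, which is continuous and tends to one. The convergence is therefore uniform in $m$, and (3) completes the proof. ∎

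**Lemma 2.** *Let $\sigma=\sigma_p(M)\to\infty$, and let $b$ be a unit vector with $Mb=0$. Write $Q=Q(b)$, and let $\Pi_0$ project onto the column space of $Q^{-1/2}M$. The pilot succeeds with probability tending to one. With $\rho(y)=1+|My|+\sigma|y|$, uniformly in $y\in\mathbb R^{p+1}$,*
$$\Pi\Phi^{-1/2}\tilde R(b+y)=\Pi_0Q^{-1/2}(Rb+My)+o_p(1)\rho(y),$$
$$|\Omega^{1/2}(b+y)|=1+o_p(1)\rho(y).$$

*Proof.* On $G_s$, the pilot succeeds at $s$ once $s\sigma>3$. By (3), $\tau\to0$ in probability and Lemma 1 applies with probability tending to one. It gives
$$\Phi=Q+O(\delta),\qquad \Pi=\Pi_0+O(\delta),\qquad b'\Omega b=1+O(\delta),$$
and $\|\Omega\|=O(\delta^{-1})=O(\sigma^{1/3})$.

The conditional variance of $Fb$ is $(b'\Omega b)\Phi-(1+\tau)Q=O(\delta)$. Also, $E_\tau=N_\tau-\tau(R-M)=o_p(1)$. Hence $\tilde Rb=Rb+o_p(1)$, where $Rb=O_p(1)$.

Finally, $\|\tilde R-M\|$ and $\|\Omega^{1/2}\|$ are $O_p(\sigma^{1/6})$. So $(\tilde R-M)y$ and $\Omega^{1/2}y$ are both $o_p(1)\,\sigma|y|$. Combining these estimates gives the result. ∎

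*Proof of Theorem 2(c).* Rescaling $(\Omega_0,\Phi_0)$ to $(\Omega_0/r^2,r^2\Phi_0)$ does not change the procedure, so assume $|b(\beta)|=1$. Put $h=\mathcal I^{1/2}(\beta_0-\beta)$ and $y=b(\beta_0)-b(\beta)$. We have $\mathcal I\succeq\mu'\mu$, and $\sigma_p(M)$ is of the same order as $\sigma_p(\mu)$. Therefore $\rho(y)=O(1+|h|)$.

The matrix $J=Q^{-1/2}\mu\,\mathcal I^{-1/2}$ has orthonormal columns, and $\Pi_0Q^{-1/2}(Rb+My)=J(\zeta-h)$. By Lemma 2, for any $c>0$, the inequality $A(\beta_0)\le c$ is equivalent to
$$|h-\zeta|\le\sqrt c+o_p(1)(1+|h|),$$
with a remainder that is uniform in $h$. Since $|h|\le|h-\zeta|+O_p(1)$, both inclusions follow.

For the nonrandomized version, note that $R-\bar R\to0$ in probability. Computing $\zeta$ from $\bar R$ instead of $R$ therefore changes it by $o_p(1)$. The joint law of $(\bar R,CS)$ is the same in both versions, so the conclusion carries over. ∎

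### 4.3 The Resolution Bounds

*Proof of Theorem 3(b) and (c).* Given $\mathcal P$, the matrix $\Xi=\Phi^{-1/2}(\tilde R-M)\Omega^{-1/2}$ has independent standard normal entries. For all $\beta_0$,
$$\sqrt{A(\beta_0)}\ge\sqrt{\lambda(b_0)}-\|\Xi\|.$$
Choose $t_0$ so that $P(G_{t_0}^c)\le0.05$ and $L(\sqrt2\,C)>C^2$. With probability at least $0.9$, both $G_{t_0}$ and $\|\Xi\|^2\le c_{0.05}(k(p+1))$ hold. By (4), every $\beta_0$ with $d^2>2C^2\kappa$ is then rejected. This proves (b). Part (c) follows in the same way from $d(R,b)\ge d(M,b)-|\Sigma^{-1/2}\operatorname{vec}(R-M)|$. ∎

The lower bound uses the following observation of Bang (1951). Given unit vectors $u_j$ and weights $m_j>0$, there are signs $\epsilon_j$ such that
$$x=\sum_j\epsilon_jm_ju_j\quad\text{satisfies}\quad|u_j'x|\ge m_j\ \text{ for every }j. \tag{5}$$
Indeed, choose the signs to maximize $|x|$ and compare with a single sign change.

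Write $s(w,b)=(w'Q(b)w)^{1/2}$. The next lemma turns a large Kronecker ratio into a finite configuration. It finds a direction $b^*$ that is a sum of directions, each measured much more precisely than $b^*$ by some combination of instruments.

**Lemma 3.** *There are $m\le p+1$ linearly independent vectors $v_j\in\mathbb R^{p+1}$ and nonzero vectors $w_j\in\mathbb R^k$ such that, with $b^*=\sum_jv_j$ and $r_j=s(w_j,v_j)/s(w_j,b^*)$,*
$$\sum_jr_j\le(p+1)^3\,\kappa(\Sigma)^{-1/2}.$$

*Proof.* For positive definite $\Lambda$, consider
$$\max_{|w|=|b|=|c|=1}\ \frac{s^2(w,b)}{s^2(w,c)}\cdot\frac{c'\Lambda c}{b'\Lambda b}.$$
This function of $\Lambda$ is continuous and scale invariant, and it diverges with the condition number of $\Lambda$. It therefore attains a minimum $\chi$. After a linear change of the coordinates of $b$, the minimizer is $\Lambda=I$.

Let $\Phi_1=(p+1)\sum_iQ(e_i)$, where the $e_i$ are the coordinate vectors. Then $\Sigma\preceq I\otimes\Phi_1$, and $w'\Phi_1w\le(p+1)^2\chi\,s^2(w,b)$ for unit $b$. Hence
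$$\kappa(\Sigma)\le(p+1)^2\chi. \tag{6}$$

Call a triple of unit vectors $(w,b,c)$ *active* if $s^2(w,b)=\chi\,s^2(w,c)$. We claim that zero is in the convex hull of the matrices $bb'-cc'$ over active triples. Otherwise, some symmetric $D$ satisfies $b'Db>c'Dc$ on this compact set, and hence on a neighborhood of it. Off the neighborhood, $s^2(w,b)/s^2(w,c)$ is bounded away from $\chi$. So $\Lambda=I+tD$ would give a value below $\chi$ for small $t>0$, a contradiction.

By Carathéodory's theorem, there are $N\le(p+1)^2$ active triples and weights $m_j>0$ with
$$\sum_jm_j^2\,b_jb_j'=\sum_jm_j^2\,c_jc_j'.$$
The matrices with columns $m_jb_j$ and $m_jc_j$ thus differ by an orthogonal $N\times N$ factor. Choose $b^*=\sum_j\epsilon_jm_jb_j$ as in (5). Then $b^*=\sum_j\xi_jm_jc_j$ for a vector $\xi$ with $|\xi|=\sqrt N$.

Since $b_j$ is a leading eigenvector of the quadratic form $s^2(w_j,\cdot)$,
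$$s(w_j,b^*)\ge|b_j'b^*|\,s(w_j,b_j)\ge m_j\sqrt\chi\,s(w_j,c_j).$$
It follows that
$$\sum_j\frac{s(w_j,\xi_jm_jc_j)}{s(w_j,b^*)}\le\frac{\sum_j|\xi_j|}{\sqrt\chi}\le\frac N{\sqrt\chi}.$$
Now minimize $\sum_j|t_j|\,s(w_j,c_j)/s(w_j,b^*)$ subject to $\sum_jt_jc_j=b^*$. This linear program has a solution supported on linearly independent $c_j$. Take $v_j=t_jc_j$ on that support and use (6). ∎

*Proof of Theorem 3(a).* We first construct a mean for which $b^*$ is hard to reject while every $v_j$ is far from the truth.

Put $\theta_j=\sqrt{r_j}/\sum_i\sqrt{r_i}$, and choose $a$ with $a'v_j=\theta_j$ for all $j$. Then $a'b^*=1$. Apply (5) with weights $\theta_j$ and unit vectors $u_j=Q(b^*)^{1/2}w_j/s(w_j,b^*)$. This gives $x$ with $|x|\le1$ and $|u_j'x|\ge\theta_j$. Set
$$M=z_\alpha\,Q(b^*)^{1/2}x\,a'.$$
Then $d(M,b^*)\le z_\alpha$. By the Cauchy–Schwarz inequality and Lemma 3,
$$d(M,v_j)\ge\frac{|w_j'Mv_j|}{s(w_j,v_j)}\ge\frac{z_\alpha\theta_j^2}{r_j}=\frac{z_\alpha}{(\sum_i\sqrt{r_i})^2}\ge\frac{z_\alpha\sqrt{\kappa(\Sigma)}}{(p+1)^4}. \tag{7}$$

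Next, define
$$f_j=\sum_{i\ge j}v_i,\qquad n_j=\frac{v_j}{\theta_j}-\frac{f_{j+1}}{\sum_{i>j}\theta_i}\quad(j<m).$$
Then $f_1=b^*$, $f_m=v_m$, and $Mn_j=0$. Identify each vector with the value $\beta_0$ for which $b(\beta_0)$ is proportional to it. Assume for now that all these values are finite, and that $M$ has a null vector with a finite value.

The vectors $f_j$ and $n_j$ are combinations of $v_j$ and $f_{j+1}$. The two coefficients have equal signs for $f_j$ and opposite signs for $n_j$. The four points are therefore collinear, and the pair $\{f_j,n_j\}$ interlaces the pair $\{v_j,f_{j+1}\}$. A simple set containing $f_j$ and $n_j$ must contain $v_j$ or $f_{j+1}$. By induction, a simple set containing $b^*$ and all the $n_j$ contains some $v_j$.

Under the mean $M$, each $n_j$ is a true value, so it is excluded with probability at most $\alpha$. Some mean for which $b^*$ is true lies within Mahalanobis distance $z_\alpha$ of $M$. By the Neyman–Pearson lemma, $b^*$ is excluded with probability at most $1/2$. The set therefore contains some $v_j$ with probability at least $1/2-p\alpha\ge1/4$. Together with (7), this gives the bound.

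If some of the values are infinite, replace every vector $v$ by $gv$ and $M$ by $Mg^{-1}$, for a generic $g$ close to the identity. All the values become finite, and the linear relations are preserved. The distances, and the bound $1/4$, change by arbitrarily little. ∎

## 5 Extensions

### 5.1 Subvectors

Partition $\beta=(\beta_1',\beta_2')'$, with dimensions $p_1\ge1$ and $p_2$. Define
$$CS_1=\{\beta_{10}:A(\beta_{10},\beta_{20})\le c_\alpha(\ell-p_2)\text{ for some }\beta_{20}\}.$$
This set has a closed form. Write the inequality as a quadratic form in $(1,\beta_{10},\beta_{20})$, as in (2). If the block for $\beta_{20}$ has a negative eigenvalue, $CS_1$ is the whole space. Otherwise that block is almost surely positive definite, and its Schur complement defines $CS_1$ by one quadratic inequality.

**Corollary 1.** *For every $\Sigma$, $\beta$, and $\mu$, we have $P(\beta_1\in CS_1)\ge1-\alpha$. In the setting of Theorem 2(c), with probability tending to one, $CS_1$ lies between the projections of $W(\sqrt{c_\alpha(p_1)}\pm\varepsilon)$ onto $\beta_1$.*

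*Proof.* Given $\mathcal P$, the homoskedastic argument of Guggenberger et al. (2012) applies. Let $\mathcal L$ be the span of the vectors $b(\beta_1,\beta_{20})$ as $\beta_{20}$ varies. Choose an $\Omega$-orthonormal basis of $\mathcal L$ whose first element is proportional to $b(\beta)$. Apply $\Pi\Phi^{-1/2}\tilde R$ to this basis, and express the result in orthonormal coordinates on the range of $\Pi$. We obtain a matrix $[S,T]$, where $S\sim N(0,I_\ell)$ is independent of the $\ell\times p_2$ Gaussian matrix $T$. Hence
$$\inf_{\beta_{20}}A(\beta_1,\beta_{20})\le\min_\gamma|S-T\gamma|^2\sim\chi^2_{\ell-p_2}.$$
This proves coverage. The second claim follows from the proof of Theorem 2(c) with $c=c_\alpha(p_1)$, since $\ell=p$ with probability tending to one. ∎

### 5.2 Estimated Covariance Matrices

Gaussian errors and a known covariance are not needed asymptotically. Appendix B proves the following.

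**Proposition 2.** *Let the envelope and its ratio be continuous functions of $\Sigma$. Consider any sequence of models with $M_nb(\beta_n)=0$, $\operatorname{vec}(R_n-M_n)\Rightarrow N(0,\Sigma)$, and $\hat\Sigma_n\to_p\Sigma\succ0$. The simulated regions computed with $\hat\Sigma_n$ satisfy*
$$P(\beta_n\in CS)\to1-\alpha,\qquad \liminf_nP(\beta_{1n}\in CS_1)\ge1-\alpha.$$

The sequences $M_n$ and $\beta_n$ are otherwise unrestricted, so the conclusion is uniform over identification strength.

## 6 Conclusion

Exact coverage, first-order efficiency, and the quadratic shape of the homoskedastic theory are jointly attainable under HAC errors, for any number of endogenous regressors. The price is a worst-case loss of order $\kappa(\Sigma)$, and every valid simple set pays it. When $\kappa(\Sigma)$ is moderate, a closed form loses little. When it is large, the disconnected sets computed by Moreira and Schlemper (2026) can carry information that no simple set retains.

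The results have limits. Theorem 3 is a worst-case statement, and at a particular alternative the HAC CLR test may be much more powerful than ours. We have not optimized the constants or studied how to compute an optimal envelope. The practical version of the procedure depends on simulated draws, and Proposition 2 covers only that version.

## Appendix A: Elimination of Randomization

*Proof of Proposition 1.* Identify the target space with a Borel subset of $[0,1]$, and fix one member $\gamma$ of the family. Norms and inner products are those of $L^2(\gamma)$.

Let $\mathcal K$ be the class of kernel densities with respect to $\lambda$ that are continuous in $x$ and have the required output law under every $\theta$. For $f\in\mathcal K$, let $m_f(x)$ and $v_f(x)$ be the mean and variance of $f(x,y)\lambda(dy)$. Both are continuous by Scheffé's lemma. Put $V(f)=\int v_f\,d\gamma$. We drive $V$ to zero without leaving $\mathcal K$.

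**Step 1: Oscillations with mean zero throughout the model.** Let the polynomial $q$ vanish on $\Theta$, and let $q_*$ be its leading homogeneous part. Choose a real vector $\xi\neq0$ with $q_*(\xi)\ne0$.

Take a closed ball $B\subset\mathcal X$ on which $h\le2h_B$, where $h_B=\min_Bh$. Take a smooth $\psi$ with values in $[0,1]$, compactly supported in the interior of $B$, such that $\int\psi^2d\gamma\ge\gamma(B)/2$. Define
$$g_{B,N}(x)=\frac{h_B}{2h(x)}\operatorname{Re}\frac{q(-\partial)\big[\psi(x)e^{iN\xi'x}\big]}{q_*(-iN\xi)} .$$
Integration by parts produces the factor $q(\theta)$. Hence $\int g_{B,N}\,dP_\theta=0$ for every $\theta\in\Theta$. Moreover, uniformly in $x$,
$$g_{B,N}=\frac{h_B}{2h}\,\psi\cos(N\xi'x)+O(1/N).$$
Thus $|g_{B,N}|\le1$ for large $N$. By the Riemann–Lebesgue lemma, $g_{B,N}\to0$ weakly and $\lim_N\|g_{B,N}\|^2\ge\gamma(B)/64$.

**Step 2: A perturbation within $\mathcal K$.** Let $f\in\mathcal K$ with $V(f)>0$. Set $\nu_B(y)=\min_{x\in B}f(x,y)$. Let $c_B\in[0,1]$ satisfy $\int(y-c_B)\nu_B\,d\lambda=0$, and put $w_B=\int(y-c_B)^2\nu_B\,d\lambda$.

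As $B$ shrinks to its center $x$, we have $\nu_B\uparrow f(x,\cdot)$, and so $w_B\to v_f(x)$. Every sufficiently small ball centered in $\{v_f>0\}$ therefore satisfies $w_B\ge\frac12\max_Bv_f$ and the condition of Step 1. By Vitali's covering theorem, finitely many disjoint such balls carry at least half of $\int v_f^2\,d\gamma$. Summing over these balls, define
$$f_N(x,y)=f(x,y)+\sum_Bg_{B,N}(x)\,(y-c_B)\,\nu_B(y).$$
For large $N$, this function is nonnegative, integrates to one in $y$, and is continuous in $x$. By Step 1, it has the same output laws as $f$. So $f_N\in\mathcal K$.

The increment $m_{f_N}-m_f=\sum_Bw_Bg_{B,N}$ tends to zero weakly, and
$$\lim_N\|m_{f_N}-m_f\|^2\ge\frac1{64}\sum_Bw_B^2\,\gamma(B)\ge\frac1{512}\int v_f^2\,d\gamma\ge\frac{V(f)^2}{512}.$$

**Step 3: Iteration.** Starting from the given kernel, use Step 2 to choose $f_j\in\mathcal K$ whose means $m_j$ and increments $\Delta_j=m_{j+1}-m_j$ satisfy
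$$\|\Delta_j\|^2\ge V(f_j)^2/1000,\qquad|\langle\Delta_j,m_i\rangle|\le2^{-j}\quad(i\le j).$$
If $V(f_j)=0$, keep the kernel unchanged. We have
$$\|m_{j+1}\|^2-\|m_j\|^2\ge V(f_j)^2/1000-2^{1-j}.$$
Since $\|m_j\|\le1$, it follows that $V(f_j)\to0$ and that $\|m_j\|^2$ converges. For $j>i$,
$$\|m_j-m_i\|^2\le\|m_j\|^2-\|m_i\|^2+2^{2-i}.$$
So $m_j$ converges in $L^2(\gamma)$ to a Borel function $\Psi$.

For every 1-Lipschitz function $u$ on $[0,1]$,
$$\Big|\int u(y)f_j(x,y)\,\lambda(dy)-u(\Psi(x))\Big|\le v_{f_j}(x)^{1/2}+|m_j(x)-\Psi(x)|.$$
The right side is bounded and tends to zero in $\gamma$-probability. Since $P_\theta\ll\gamma$, it tends to zero in $L^1(P_\theta)$ for every $\theta$. Hence $\Psi$ has the required law under every $\theta$. After a change on a null set, it takes values in the original target space. ∎

## Appendix B: Uniform Asymptotic Coverage

*Proof of Proposition 2.* It suffices to treat subsequences along which $\sigma_p(M_n)$ converges in $[0,\infty]$. By Skorokhod's representation, assume that $R_n-M_n\to\xi$ and $\hat\Sigma_n\to\Sigma$ almost surely, where $\operatorname{vec}\xi\sim N(0,\Sigma)$.

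Generate $E_t$ and $F$ from standard Gaussian draws using symmetric square roots. Use the same draws, and the same $H$, for the feasible procedure and for an *ideal* procedure based on $M_n+\xi$ and $\Sigma$. In both procedures, $G_s$ has probability arbitrarily close to one when $s$ is small and $n$ is large.

**Case 1: $\sigma_p(M_n)\to\infty$.** The proof of Lemma 2 uses only this property of $G_s$, the tightness of $R_n-M_n$, and the conditional law of $F$. It therefore applies to the feasible procedure.

Taking $y=0$ shows that $A(\beta_n)$ is, up to $o_p(1)$, the squared length of the projection of $Q^{-1/2}R_nb$ onto the $p$-dimensional column space of $Q^{-1/2}M_n$.

For the subvector, choose $y\in\mathcal L$ orthogonal to $b$ to minimize $|\Pi_0Q^{-1/2}(R_nb+M_ny)|$. Then $\sigma|y|\le|M_ny|=O_p(1)$, so $\rho(y)=O_p(1)$. The infimum of $A$ over $\beta_{20}$ is thus at most $o_p(1)$ plus the squared length of a projection onto a $p_1$-dimensional subspace.

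These lengths do not depend on the standardization. Replacing $\hat\Sigma_n$ by $\Sigma$ changes them by $o_p(1)$ and makes the subspaces nonrandom. Their limits are therefore $\chi^2_p$ and $\chi^2_{p_1}$.

**Case 2: $\sigma_p(M_n)$ is bounded.** For small $s$, neither pilot succeeds at any $t\le s$ on $G_s$. Only finitely many times matter.

At each such time, the feasible pilot equals $J_nR_tK_n+o(1)$, where $R_t$ is the ideal pilot and $J_n,K_n\to I$. The graphs of these two matrices differ by a linear map that tends to the identity. The orthogonal projectors onto the graphs therefore differ by $o(1)$. The diagonal blocks of the ideal projector are $(I+R_t'R_t)^{-1}$ and $I-(I+R_tR_t')^{-1}$.

Since $H$ is uniform and independent, all singular values of the ideal pilots are at least $\eta$ away from $H$ with probability $1-O(\eta)$. On this event, for large $n$, both procedures choose the same $\tau$ and $\ell$. Their spectral projectors $\hat b\hat b'$ and $\hat U\hat U'$ differ by $o(1)$, and so do $\Omega$, $\Phi$, $\Pi$, and $F$. The feasible $\tilde R$ is thus $J_n\tilde RK_n+o(1)$, and the feasible $b_0$ is $K_n^{-1}b_0$.

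In the ideal procedure, uniformly in $x$,
$$|\tilde Rx|\le O_p(1)\big(|\Pi\Phi^{-1/2}\tilde Rx|+|x|\big).$$
This is immediate if the pilot fails. If it succeeds, it follows from $\tilde R=R_\tau/\tau+O_p(1)$ and $\|(I-\hat U\hat U')R_\tau\|\le2$. Consequently,
$$\sup_{\beta_0}\frac{\big|\sqrt{A^{\rm feasible}(\beta_0)}-\sqrt{A^{\rm ideal}(\beta_0)}\big|}{1+\sqrt{A^{\rm ideal}(\beta_0)}}\to_p0.$$
Both $A(\beta_n)$ and $\inf_{\beta_{20}}A(\beta_{1n},\beta_{20})$ therefore differ from their ideal values by $o_p(1)$. Given the ideal pilot, the first ideal value is $\chi^2_\ell$ and the second is bounded by a $\chi^2_{\ell-p_2}$ variable. Continuity of these distributions completes the proof. ∎
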